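\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Wandering domains arising from indifferent cycles of Lavaurs maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg, Boc Thaler and Peters obtained wandering domains for polynomial skew products $(f(z)+\frac{\pi^2}{4}w,g(w))$ from a Diophantine Siegel fixed point of the Lavaurs map of $f$, with $f$ and $g$ suitably normalized. We determine exactly which fixed points of the Lavaurs map attract a wandering domain at a power rate, with no normalization and no arithmetic assumption. All parabolic fixed points do, and parabolic, Siegel and Cremer examples exist in the minimal degree three. We then construct wandering domains that rotate instead of collapsing: their limit maps have rank one and cover a whole Siegel disk of the Lavaurs map. Finally, we show that a wandering domain can follow the Lavaurs map without being attracted by a cycle or rotating in a Siegel disk.
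\end{abstract}

\maketitle

\section{Introduction}

By Sullivan's theorem \cite{Sullivan}, every Fatou component of a rational function is eventually periodic. This fails in dimension two. Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} found wandering Fatou components among the polynomial skew products
\begin{equation}\label{eq:P}
P(z,w)=\Big(f(z)+\frac{\pi^2}{4}w,\ g(w)\Big),\qquad
\begin{aligned}f(z)&=z+z^2+az^3+O(z^4),\\ g(w)&=w-w^2+bw^3+O(w^4).\end{aligned}
\end{equation}
They proved that between the times $n^2$ and $(n+1)^2$ the first coordinate is moved, approximately, by the Lavaurs map $\lcal$ of $f$. An attracting fixed point of $\lcal$ therefore produces a wandering domain.

Astorg, Boc Thaler and Peters \cite{ABP} showed that an indifferent fixed point can do the same. They assume that $a=b=1$, that the rotation number is Diophantine and that a non-degeneracy condition holds, and they find such an $f$ of degree $7$. They also predict that parabolic fixed points should work. On their wandering domains all limit maps are constant. The rotation of the Siegel disk survives only over real curves in the $w$-plane.

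In this paper we allow all maps \eqref{eq:P} and all multipliers. We give a necessary and sufficient condition for a fixed point of $\lcal$ to attract a wandering domain at a power rate. It always holds at parabolic points, which confirms the prediction of \cite{ABP}. It is the same at Siegel and Cremer points, where it involves the number $2b-a-1$. All three types occur in degree $3$, and none in degree $2$.

The method also applies to cycles, and there a new phenomenon appears. Along a cycle of period two, the dependence on $w$ of two consecutive passages can cancel. We use this to construct wandering domains on which the iterates keep rotating, and whose limit maps cover a Siegel disk of $\lcal$. The same cancellation at a parabolic cycle leads to a second parabolic implosion, and to wandering domains of yet another kind.

Wandering domains have also been constructed for H\'enon maps by Berger and Biebler \cite{BB}. The first examples of rank one are due to Astorg and Boc Thaler \cite{ABT}; see also \cite{BT}. They concern maps tangent to the identity, whose limiting Lavaurs maps depend on the base point. For the maps \eqref{eq:P} there is no such dependence, and in our examples the rank comes from the absence of contraction in the fibers.

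Section \ref{sec:overview} states the results and reduces them to three ingredients. These are a study of non-autonomous perturbations (Section \ref{sec:local}), an expansion of the passage maps (Section \ref{sec:estimates}), and a construction of Lavaurs maps with prescribed cycles (Section \ref{sec:examples}).

\section{Background and overview of results}\label{sec:overview}

\subsection{Fatou components}
The set $K$ of points with bounded $P$-orbit is compact and totally invariant, and all other orbits tend to infinity. By a Fatou component we mean a component of the interior of $K$. Since $P$ is proper, it maps Fatou components onto Fatou components. Let $\bcal_f$ and $\bcal_g$ be the parabolic basins of the origin. A Fatou component that meets $\C\times\bcal_g$ is contained in it, and we only consider such components. We write $\pi_z$ for the first coordinate projection.

\subsection{Fatou coordinates and horn maps}
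We refer to \cite[Appendix A]{ABDPR} for the following facts. The incoming Fatou coordinates $\phi:\bcal_f\to\C$ and $\phi_g:\bcal_g\to\C$ are open and surjective, and semi-conjugate $f$ and $g$ to $Z\mapsto Z+1$. The outgoing Fatou coordinate $\phi^o$ of $f$ is defined on a repelling petal. Its inverse extends to an entire function $\psi$ with $\psi(Z+1)=f(\psi(Z))$. In the petals we normalize by
\begin{gather*}
\phi(z)=-\frac1z+(1-a)\log(-z)+O(z),\qquad \phi^o(z)=-\frac1z+(1-a)\log z+O(z),\\
\phi_g(w)=\frac1w+(1-b)\log w+O(w).
\end{gather*}
The \emph{Lavaurs map} and the \emph{lifted horn map} are
$$
\lcal=\psi\circ\phi:\bcal_f\to\C,\qquad \ecal=\phi\circ\psi:\psi^{-1}(\bcal_f)\to\C .
$$
The map $\phi$ induces a multiplier preserving bijection between their cycles, and $\ecal$ commutes with $Z\mapsto Z+1$. We use one global property of $\ecal$.

\begin{thm}[\cite{Epstein,BE}]\label{thm:cover}
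Let $S=\{\phi(c)+j: c\in\bcal_f,\ f'(c)=0,\ j\in\Z\}$. Then $\ecal$ restricts to a covering map over $\C\setminus S$.
\end{thm}

\begin{lem}\label{lem:notid}
No iterate of $\ecal$ or of $\lcal$ is the identity on a non-empty open set.
\end{lem}

\begin{proof}
It is enough to consider $\ecal$. The iterate $\ecal^k$ is a covering over the complement of a set $S_k$ that is finite modulo $\Z$. If the identity were a local inverse of $\ecal^k$, continuation along paths would give $\C\setminus S_k\subset\psi^{-1}(\bcal_f)$. The non-constant entire function $\psi$ would then be bounded.
\end{proof}

\subsection{Main results}
We set
$$
\gamma=2b-a-1,\qquad \lcal_{s,\sigma}(z)=\psi\big((1+s)\phi(z)+\sigma\big).
$$
Let $z_0$ be a periodic point of $\lcal$, of period $p$ and multiplier $\lambda$, and let $T_m=(pm)^2$. If $\lambda\neq0,1$, the cycle persists for $\lcal_{s,\sigma}$ with multiplier $\lambda(s,\sigma)$, and we define the \emph{indices}
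$$
\mu=\frac1p\,\partial_\sigma\log\lambda(0,0),\qquad \nu=\frac1p\,\partial_s\log\lambda(0,0).
$$
To compute them, put $Z_k=\phi(\lcal^k(z_0))$ for $k\in\Z/p\Z$. Then $\lambda(s,\sigma)$ is the multiplier of a cycle $(Z_k+y_k)$ of $(1+s)\ecal+\sigma$. To first order in $(s,\sigma)$,
\begin{equation}\label{eq:firstorder}
y_{k+1}=\ecal'(Z_k)y_k+sZ_{k+1}+\sigma,\qquad
\log\frac{\lambda(s,\sigma)}{\lambda}=ps+\sum_k\frac{\ecal''(Z_k)}{\ecal'(Z_k)}\,y_k .
\end{equation}
For a fixed point this gives
\begin{equation}\label{eq:fixed}
\mu=\frac{\ecal''(Z_0)}{\lambda(1-\lambda)},\qquad \nu=1+\mu Z_0 .
\end{equation}

\begin{defi}\normalfont
The point $z_0$ \emph{attracts} a Fatou component $\Omega$ if $P^{T_m}\to(z_0,0)$ on $\Omega$. It does so \emph{at a power rate} if moreover $\pi_zP^{T_m}-z_0=O(m^{-\delta})$ on a non-empty open subset of $\Omega$, for some $\delta>0$.
\end{defi}

We call $\lambda=e^{2\pi i\vartheta}$ \emph{Brjuno} if $\vartheta$ is irrational and the denominators $q_k$ of its convergents satisfy $\sum q_k^{-1}\log q_{k+1}<\infty$. Then $|\lambda^k-1|^{1/k}\to1$, and every germ with multiplier $\lambda$ is linearizable \cite{Brjuno}.

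\begin{thm}\label{thm:attract}
Let $P$ be any map \eqref{eq:P}, and let $z_0$ be a periodic point of $\lcal$. If $\lambda=1$, assume that $\partial_\sigma\lcal^p_{0,\sigma}(z_0)\neq0$ at $\sigma=0$.
\begin{enumerate}
\item If $|\lambda|<1$ or $\lambda$ is a root of unity, then $z_0$ attracts a wandering domain at a power rate.
\item If $|\lambda|>1$, then $z_0$ attracts no Fatou component.
\item If $z_0$ is irrationally indifferent, then it attracts a wandering domain at a power rate if and only if
\begin{equation}\label{eq:I}
\big(\mu\neq0\ \text{ and }\ \re(\gamma\mu)\le0\big)\quad\text{or}\quad\big(\mu=0\ \text{ and }\ \re\nu<0\big).
\end{equation}
If $\lambda$ is Brjuno, the words ``at a power rate'' may be deleted.
\end{enumerate}
\end{thm}

For $p=1$ the assumption at $\lambda=1$ is automatic, since $\psi'(Z_0)\phi'(z_0)=1$. With \eqref{eq:fixed} we obtain:

\begin{coro}\label{cor:fixed}
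A fixed point of $\lcal$ attracts a wandering domain at a power rate if and only if it is attracting, or parabolic, or irrationally indifferent with
$$
\ecal''(Z_0)\neq0\quad\text{and}\quad \re\frac{(2b-a-1)\,\ecal''(Z_0)}{\lambda(1-\lambda)}\le0 .
$$
\end{coro}

The attracting case is due to \cite{ABDPR}. The case of \cite{ABP} is $a=b=1$ with Diophantine rotation number, and their non-degeneracy condition is equivalent to $\ecal''(Z_0)\ne0$.

Suppose now that $\lambda$ is Brjuno. The \emph{Siegel disk} $\Delta$ is the component containing $z_0$ of the interior of $\{z:\lcal^n(z)\in\bcal_f\text{ for all }n\ge0\}$. It is bounded and $\lcal^p(\Delta)\subset\Delta$. Hence there is a biholomorphism $\chi:\Delta\to\D$ with $\chi\circ\lcal^p=\lambda\chi$, see \cite[\S5]{Milnor}. We say that a Fatou component \emph{rotates in} $\Delta$ if, on a non-empty open subset of it, $\pi_zP^{T_m}$ stays in a compact subset of $\Delta\setminus\{z_0\}$ for large $m$.

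\begin{thm}\label{thm:rotate}
Let $\lambda$ be Brjuno. Some Fatou component rotates in $\Delta$ if and only if $\mu=0$ and $\re\nu=0$. In that case there are a wandering Fatou component $\Omega$ and a holomorphic surjection $H:\Omega\to\D$, with $\partial_zH\not\equiv0$, such that
$$
\lambda^{-m}m^{-\nu}\,\chi\big(\pi_zP^{T_m}\big)\longrightarrow H\quad\text{locally uniformly on }\Omega .
$$
In particular, every limit map of $(P^{T_m})$ on $\Omega$ has rank one and image $\Delta\times\{0\}$.
\end{thm}

By \eqref{eq:fixed} this never happens for $p=1$. The next theorem shows that it does happen for $p=2$, and that all multipliers in $\overline\D$ occur in Corollary \ref{cor:fixed}. Recall that $P$ extends holomorphically to $\mathbb P^2$ when $\deg f=\deg g$.

\begin{thm}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item For every Brjuno $\lambda$ and every $\omega\in\R$ there is a polynomial $f$, with $a=1$, whose Lavaurs map has a cycle of period $2$ with multiplier $\lambda$, $\mu=0$ and $\nu=i\omega$. For every $g$, the map $P$ then has a rotating wandering domain.
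\item For every $\lambda\in\overline\D$ there are $f$ and $g$ such that a fixed point of $\lcal$ with multiplier $\lambda$ attracts a wandering domain.
\item If $\lambda\neq1$ is close enough to $1$, then $f$ and $g$ in (2) can be chosen cubic. If $f$ is quadratic, all cycles of $\lcal$ are repelling.
\end{enumerate}
\end{thm}

One might hope that a wandering domain which follows $\lcal$ must either be attracted by a cycle or rotate in a Siegel disk. This is false.

\begin{thm}\label{thm:tower}
There are a map \eqref{eq:P} with $a=b=1$ and a wandering Fatou component $\Omega$ with the following properties. On a non-empty open subset of $\Omega$, the sequence $\pi_zP^{n^2}$ eventually stays in a compact subset of $\bcal_f$. On $\Omega$ we have $P^{4n^4}\to(z_*,0)$, where the $\lcal$-orbit of $z_*$ is infinite and converges to a parabolic cycle.
\end{thm}

\begin{rem}\normalfont
Theorem \ref{thm:attract} leaves two questions open. We do not know whether a non-Brjuno point violating \eqref{eq:I} can attract a wandering domain more slowly than every power. We also do not classify the cycles with $p\ge2$ and $\lambda=1$ that it excludes. The cycle in Theorem \ref{thm:tower} is one of them.
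\end{rem}

\subsection{Propositions A and B}
As in \cite{ABDPR,ABP}, we need a convergence statement and an existence statement.

\medskip
\noindent{\bf Proposition A$''$.} \emph{For every map \eqref{eq:P} there is $C\in\C$ such that
$$
\pi_zP^{2n+1}\big(z,g^{n^2}(w)\big)=\psi\Big(\phi(z)+\frac{\phi(z)-\phi_g(w)+\gamma\log n+C}{n}\Big)+O(n^{-7/4}),
$$
uniformly on compact subsets of $\bcal_f\times\bcal_g$.}
\medskip

For $a=b=1$ this is Proposition A$'$ of \cite{ABP}, where the remainder is smaller. The logarithmic term is absent in that case. The limit itself is Proposition A of \cite{ABDPR}; see \cite{AB} for a general non-autonomous version.

\medskip
\noindent{\bf Proposition B$''$.} \emph{Let $p\ge1$, $Z_k=(k+1)i$ for $0\le k<p$, and $Z_p=Z_0$. Let $E_k$ be polynomials with $E_k(Z_k)=Z_{k+1}$, and let $0<\rho\le\frac14$ satisfy $E_k(\overline D(Z_k,\rho))\subset D(Z_{k+1},\frac14)$ for all $k$. For every $\eta>0$ there is a polynomial $f(z)=z+z^2+z^3+O(z^4)$ whose lifted horn map is defined on each $D(Z_k,\rho/2)$ and satisfies there
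$$
|\ecal-E_k|<\eta,\qquad \ecal(Z)-E_k(Z)=O\big((Z-Z_k)^3\big).
$$}

Proposition A$''$ is proved in Section \ref{sec:estimates}. Proposition B$''$ and Theorems \ref{thm:examples} and \ref{thm:tower} are proved in Section \ref{sec:examples}.

\subsection{Perturbations of indifferent fixed points}
Let $F(z)=\lambda z+O(z^2)$, $u$ and $v$ be holomorphic on a domain $U\ni0$. Let $\tau:\bcal_g\to\C$ be holomorphic, open and surjective. We consider holomorphic maps satisfying
\begin{equation}\label{eq:Fn}
F_n(z,w)=F(z)+\frac{u(z)+\tau_nv(z)}{n}+O(n^{-7/4}),\qquad \tau_n=\gamma\log n+\tau(w),
\end{equation}
uniformly on each compact subset of $U\times\bcal_g$, for $n$ large. An \emph{orbit over $w$} is a sequence $(z_n)_{n\ge n_0}$ with $z_{n+1}=F_n(z_n,w)$. We say that $(F_n)$ \emph{has a basin} if, for some $n_0$ and $\delta>0$, the orbits of a non-empty open set of initial data $(z_{n_0},w)$ are uniformly $O(n^{-\delta})$.

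For $\lambda\ne0,1$ let
$$
\kappa[u]=\frac{u'(0)}{\lambda}+\frac{F''(0)u(0)}{\lambda(1-\lambda)}
$$
be the index introduced in \cite{ABP}. It is the logarithmic derivative, at $t=0$, of the multiplier of the fixed point of $F+tu$. Hence it does not depend on the coordinate. We put $\nu=\kappa[u]$ and $\mu=\kappa[v]$.

\begin{thm}\label{thm:local}
Assume that no iterate of the germ $F$ is the identity.
\begin{enumerate}
\item The sequence $(F_n)$ has a basin in each of the following cases: $|\lambda|<1$; $\lambda\neq1$ is a root of unity; $\lambda=1$ and $v(0)\neq0$; the origin is irrationally indifferent and \eqref{eq:I} holds.
\item Consider two orbits over the same $w$ that converge to $0$. They eventually coincide if $|\lambda|>1$. The same is true if the origin is irrationally indifferent and \eqref{eq:I} fails, provided that $\lambda$ is Brjuno or that both orbits are $O(n^{-\delta})$ for some $\delta>0$.
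\item Let $U=\D$ and $F(z)=\lambda z$, with $\lambda$ Brjuno. Suppose that $\mu=0$ and $\re\nu=0$. For $(z_m,w)$ in a given compact subset of $\D\times\bcal_g$ and $m$ large, the orbit is defined for all $n\ge m$, the sequence $\lambda^{-n}n^{-\nu}z_n$ converges uniformly, and
$$
\lambda^{-n}n^{-\nu}z_n=\lambda^{-m}m^{-\nu}z_m+O(m^{-3/4}).
$$
If instead $\mu\ne0$ or $\re\nu\neq0$, then the set of $w$ over which some orbit stays in a compact subset of $\D\setminus\{0\}$ has empty interior.
\end{enumerate}
\end{thm}

For Diophantine rotation numbers this is essentially the trichotomy of \cite{ABP}, where logarithmic terms are also discussed. In the related setting of quasi-parabolic germs, Bracci and Zaitsev \cite{BZ} obtain basins without arithmetic conditions, and the neutral case is studied in \cite{BBP}.

\subsection{Wandering domains}\label{sub:wandering}
We now deduce Theorems \ref{thm:attract} and \ref{thm:rotate}. The following criterion adapts an argument of \cite{ABDPR}.

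\begin{lem}\label{lem:wander}
Suppose that $P^{n_j}\to(\Psi,0)$ on a Fatou component $\Omega$, with $\Psi(\Omega)\subset\bcal_f$. Let $X=\phi(\Psi(\Omega))$. If $X+l\not\subset X$ for all integers $l\geq1$, then $\Omega$ is wandering. This holds in particular if $\Psi$ is constant.
\end{lem}

\begin{proof}
Suppose that $P^{k+l}(\Omega)=P^k(\Omega)$. For each $x\in\Omega$ there is $y\in\Omega$ with $P^{k+l}(x)=P^k(y)$. Applying $P^{n_j}$ and passing to the limit gives $f^{k+l}(\Psi(x))=f^k(\Psi(y))$. Hence $X+l\subset X$.
\end{proof}

Let $F_m(z,w)=\pi_zP^{T_{m+1}-T_m}(z,g^{T_m}(w))$. By Proposition A$''$, the passage from time $n^2$ to time $(n+1)^2$ is $\lcal_{s_n,\sigma_n}+O(n^{-7/4})$, where
$$
s_n=\frac1n,\qquad \sigma_n=\frac{\gamma\log n+C-\phi_g(w)}{n}.
$$
Consecutive values of $(s_n,\sigma_n)$ differ by $O(n^{-2}\log n)$. Therefore $F_m=\lcal^p_{s_{pm},\sigma_{pm}}+O(m^{-7/4})$. This has the form \eqref{eq:Fn}, centered at $z_0$, with
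\begin{equation}\label{eq:uv}
F=\lcal^p,\quad u=\tfrac1p\,\partial_s\lcal^p_{s,\sigma}\big|_{(0,0)},\quad v=\tfrac1p\,\partial_\sigma\lcal^p_{s,\sigma}\big|_{(0,0)},\quad \tau=\gamma\log p+C-\phi_g .
\end{equation}
The two definitions of $\mu$ and $\nu$ agree, and Theorem \ref{thm:local} applies by Lemma \ref{lem:notid}.

\begin{proof}[Proof of Theorem \ref{thm:attract}]
Each $z\mapsto\pi_zP^{T_m}(z,w)$ is a non-constant polynomial. A basin of $(F_m)$ therefore pulls back to a non-empty open set on which $P^{T_m}\to(z_0,0)$ at a power rate. This set lies in $K$. By normality and the identity principle, the convergence extends to any Fatou component that meets it. Such a component is wandering by Lemma \ref{lem:wander}. Thus Theorem \ref{thm:local}(1) gives all the existence statements.

If one of the non-existence statements failed, Theorem \ref{thm:local}(2) would apply to any two points of some disk $D\times\{w\}$. Fix $z'\in D$. Every $z\in D$ would then solve $\pi_zP^{T_m}(z,w)=\pi_zP^{T_m}(z',w)$ for some $m$. These equations have only countably many solutions, a contradiction.
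\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rotate}]
We apply Theorem \ref{thm:local}(3) in the coordinate $\chi$. Its last assertion gives the necessity of the condition.

Assume $\mu=0$ and $\re\nu=0$, and fix a disk $D\Subset\bcal_g$. For each $r<1$ and all large $m$, the connected open set
$$
V_{m,r}=\chi^{-1}(D(0,r))\times g^{T_m}(D)
$$
lies in $K$. Fix a large $m_0$ and a point $x\in\C\times D$ with $\pi_zP^{T_{m_0}}(x)=z_0$. Let $\Omega$ be the Fatou component containing $x$. We have $P^{T_m}(x)\in V_{m,1/2}$ for all $m\ge m_0$, and so
\begin{equation}\label{eq:exhaust}
P^{T_m}(\Omega)\supset V_{m,r}\qquad\text{for each $r<1$ and all large $m$.}
\end{equation}
Near $x$, the functions $H_m=\lambda^{-m}m^{-\nu}\chi(\pi_zP^{T_m})$ converge to a function $H$. The estimate in Theorem \ref{thm:local}(3) shows that $\partial_zH\not\equiv0$.

Let $\Psi$ be the limit on $\Omega$ of a subsequence $\pi_zP^{n_j^2}$, with $n_j\in p\Z$. We claim that $\Psi(\Omega)\subset\Delta$. By the above, $\Psi$ is non-constant and $\Psi(\Omega)$ meets $\Delta$. Since $K$ is closed, $\Psi(\Omega)$ is a connected open subset of the filled Julia set of $f$. It meets $\bcal_f$, so it lies in $\bcal_f$. By Proposition A$''$, the map $\lcal\circ\Psi$ is the limit of $\pi_zP^{(n_j+1)^2}$. It is again non-constant, and its image meets $\lcal(\Delta)\subset\bcal_f$. By induction $\lcal^k(\Psi(\Omega))\subset\bcal_f$ for all $k$, which proves the claim.

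It follows that $H_m$ is defined on any compact subset of $\Omega$ for large $m$. By Vitali's theorem it converges on $\Omega$ to a map $H:\Omega\to\D$. By \eqref{eq:exhaust}, Theorem \ref{thm:local}(3) and Rouch\'e's theorem, $H(\Omega)$ contains $D(0,r)$ for every $r<1$. So $H$ is surjective, and $\Psi(\Omega)=\Delta$.

Finally, $\phi$ is injective on $\Delta$ because $\lcal^p$ is. Hence $Z_0$ is the only fixed point of $\ecal^p$ in $\phi(\Delta)$. For $l\ge1$ the point $Z_0+l$ is also fixed, so it is not in $\phi(\Delta)$. Lemma \ref{lem:wander} shows that $\Omega$ is wandering.
\end{proof}

\section{Perturbations of indifferent fixed points}\label{sec:local}

In this section we prove Theorem \ref{thm:local}. We omit $w$ from the notation, and $n$ is always large.

If $|\lambda|<1$, then $F_n$ maps $\{|z|\le n^{-1/2}\}$ into $\{|z|\le(n+1)^{-1/2}\}$, which gives a basin. If $|\lambda|>1$, then $F_n$ increases distances near $0$, which gives (2). From now on $|\lambda|=1$.

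\subsection{Preparation}
Let $\lambda\neq1$, and put $\kappa_n=\nu+\mu\tau_n$, so that
$$
\re\kappa_n=\re(\gamma\mu)\log n+\re(\nu+\mu\tau(w)).
$$
Since $\tau$ is surjective, \eqref{eq:I} holds exactly when $\lim\re\kappa_n\in[-\infty,0)$ for some $w$. If \eqref{eq:I} fails, then for every $w$ we have $\re\kappa_n\ge0$ for large $n$.

The form \eqref{eq:Fn} is preserved by fixed changes of coordinate. It is also preserved when $F_n$ is replaced by $S_{n+1}^{-1}\circ F_n\circ S_n$, where
$$
S_n(z)=z+\frac{A(z)+\tau_nB(z)}{n}
$$
with $A,B$ holomorphic on $U$. By Taylor's formula, this replaces $u$ by $u+F'A-A\circ F$ and $v$ by $v+F'B-B\circ F$. One checks that $\kappa[F'A-A\circ F]=0$, so the indices do not change. Since $S_n(z)-z=O(n^{-1}\log n)$, it is enough to prove the theorem after such a conjugation.

Taking the constants $A=u(0)/(1-\lambda)$ and $B=v(0)/(1-\lambda)$, we may assume $u(0)=v(0)=0$. Then
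\begin{equation}\label{eq:normal}
\begin{aligned}
F_n(z)&=F(z)+\lambda\frac{\kappa_n}{n}z+O\Big(|z|^2\frac{\log n}{n}+n^{-7/4}\Big),\\
F_n'(z)&=F'(z)+\lambda\frac{\kappa_n}{n}+O\Big(|z|\frac{\log n}{n}+n^{-7/4}\Big).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:disks}
Suppose that $F(z)=\lambda z+O(z^{k+1})$, that $\frac1k<\delta<\frac34$, and that $\lim\re\kappa_n<-\delta$ for some $w$. Then $(F_n)$ has a basin.
\end{lem}

\begin{proof}
Near this $w$ we have $\re\kappa_n\le-\delta'$ for some $\delta'>\delta$. For $|z|\le n^{-\delta}$, equation \eqref{eq:normal} gives
\[
|F_n(z)|\le n^{-\delta}\Big(1-\frac{\delta'}{n}+o\Big(\frac1n\Big)\Big)\le(n+1)^{-\delta}.\qedhere
\]
\end{proof}

\subsection{Irrational rotation numbers}
For every $k$, a polynomial change of coordinate gives $F(z)=\lambda z+O(z^{k+1})$. If \eqref{eq:I} holds, we first choose $\delta$ small and then $k>1/\delta$. Lemma \ref{lem:disks} yields a basin.

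Suppose that \eqref{eq:I} fails, and that two orbits $(z_n)$ and $(z_n')$ over $w$ are $O(n^{-\delta})$. Take $k>1/\delta$. By \eqref{eq:normal}, the supremum $\eta_n$ of $|F_n'-\lambda(1+\kappa_n/n)|$ on the segment $[z_n,z'_n]$ is summable. Since $\re\kappa_n\geq0$,
\begin{equation}\label{eq:apart}
|z_{n+1}-z'_{n+1}|\ge(1-\eta_n)|z_n-z_n'| .
\end{equation}
As $z_n-z_n'\to0$, this forces $z_n=z_n'$ for large $n$.

Now let $\lambda$ be Brjuno. We may assume $U=\D$ and $F(z)=\lambda z$. Write $u=\sum u_jz^j$ and take
$$
A(z)=\sum_{j\neq1}\frac{u_j}{\lambda^j-\lambda}z^j ,
$$
which converges on $\D$. Define $B$ from $v$ in the same way. After conjugation by $S_n$,
\begin{equation}\label{eq:linear}
F_n(z)=\lambda\Big(1+\frac{\kappa_n}{n}\Big)z+O(n^{-7/4})
\end{equation}
on compact subsets of $\D$. If \eqref{eq:I} fails, then \eqref{eq:apart} holds for any two orbits converging to $0$. This completes the proof of (2).

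If $\mu=0$ and $\re\nu=0$, put $x_n=\lambda^{-n}n^{-\nu}z_n$. Then $|x_n|=|z_n|$, and \eqref{eq:linear} reads $x_{n+1}=x_n+O(n^{-7/4})$. Induction gives the first assertion of (3).

If an orbit stays in a compact subset of $\D\setminus\{0\}$, then $\log|z_{n+1}/z_n|=\re\kappa_n/n+O(n^{-7/4})$ has bounded partial sums. This forces $\re(\gamma\mu)=0$ and $\re(\nu+\mu\tau(w))=0$. Since $\tau$ is open, the last equation holds on an open set only if $\mu=0$ and $\re\nu=0$. This proves (3).

\subsection{Roots of unity other than $1$}
No iterate of $F$ is the identity, so its formal normal form has a first nonzero resonant term. In a suitable coordinate,
$$
F(z)=\lambda z\Big(1-\frac{z^k}{k}+O(z^{k+1})\Big),\qquad\lambda^k=1,\quad k\ge2 .
$$
Put $r_n=1+k\kappa_n$. If $\lim\re r_n<0$ for some $w$, then Lemma \ref{lem:disks} applies with $\delta$ slightly larger than $1/k$. Two cases remain: either $\re(\gamma\mu)>0$, or $\mu=0$ and $r_n$ is a constant $r$ with $\re r\ge0$.

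Let $w$ range over a small disk and set $Y_n=1/(nz_n^k)$. As long as $(\log n)^{-2}\le|Y_n|\le(\log n)^2$, we have $|z_n|=n^{-1/k+o(1)}$. Since $k\ge2$, equation \eqref{eq:normal} then gives, for a fixed small $\eta>0$,
$$
z_{n+1}=\lambda z_n\Big(1-\frac{z_n^k}{k}+\frac{\kappa_n}{n}+O(n^{-1-2\eta})\Big).
$$
Hence
\begin{equation}\label{eq:Y}
Y_{n+1}=\Big(1-\frac{r_n}{n}\Big)Y_n+\frac1n+O(n^{-1-\eta}).
\end{equation}

In the first case $\re r_n$ and $|r_n|$ are comparable to $\log n$, and $r_{n+1}-r_n=O(1/n)$. Let $e_n=r_nY_n-1$. If $|e_n|\le\frac12$, then $|Y_n|$ is comparable to $1/\log n$, and \eqref{eq:Y} gives
$$
e_{n+1}=(1-r_n/n)e_n+o(1/n).
$$
As $|1-r_n/n|\le1-1/n$, we get $|e_{n+1}|\le\frac12$.

In the second case let $Y_n^*=1/r$ if $r\neq0$, and $Y_n^*=\log n$ if $r=0$. Then
$$
|Y_{n+1}-Y^*_{n+1}|\le\big(1+O(n^{-2})\big)|Y_n-Y_n^*|+O(n^{-1-\eta}).
$$
If $|Y_n-Y_n^*|$ is small at some large time, it therefore remains small.

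In both cases an open set of orbits satisfies $|z_n|=n^{-1/k+o(1)}$ uniformly, so there is a basin.

\subsection{Multiplier $1$}
After rescaling, $F(z)=z+z^{k+1}+O(z^{k+2})$ with $k\ge1$. Put $\beta_n=u(0)+\tau_nv(0)$. Since $v(0)\ne0$, there is a small disk $D\Subset\bcal_g$ on which $\im(u(0)+\tau v(0))\ge1$. On $D$, for large $n$, the sign of $\im\beta_n$ is constant, and
$$
|\im\beta_n|\ge1,\qquad \beta_n=O(\log n),\qquad \beta_{n+1}/\beta_n=1+O(1/n).
$$
We claim that, after shrinking $D$, some fixed branch of $\xi_n=(-\beta_n/n)^{1/(k+1)}$ satisfies
\begin{equation}\label{eq:xi}
\re\xi_n^k\le-c\,|\xi_n|^k/\log n,\qquad c>0 .
\end{equation}
For $k=1$, take the root with negative real part and use $|\re\xi_n|/|\xi_n|\ge|\im\beta_n|/(2|\beta_n|)$. For $k\ge2$, the $k+1$ possible values of $\xi_n^k$ are equally spaced on a circle. One of them makes an angle at most $\pi/3$ with the negative real axis. Since $\arg\beta_n$ converges uniformly on $D$, the claim follows.

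We have $\xi_{n+1}/\xi_n=1+O(1/n)$ and $1/n\le|\xi_n|^{k+1}=O(n^{-1}\log n)$. For $|x|\le(\log n)^{-2}$, write $F_n(\xi_n(1+x))=\xi_{n+1}(1+x')$. Equation \eqref{eq:Fn} gives
$$
x'=\big(1+(k+1)\xi_n^k\big)x+O\Big(|\xi_n|^k|x|^2+\frac{\log n}{n}\Big).
$$
By \eqref{eq:xi}, and since $|\xi_n|^k\ge n^{-k/(k+1)}$,
$$
|x'|\le\frac1{(\log n)^2}-\frac{c|\xi_n|^k}{(\log n)^3}+O\Big(\frac{|\xi_n|^k}{(\log n)^4}+\frac{\log n}{n}\Big)\le\frac1{(\log(n+1))^2}.
$$
Each disk $|z/\xi_n-1|\le(\log n)^{-2}$ is thus mapped into the next one. This gives a basin, and completes the proof of Theorem \ref{thm:local}.

\section{Estimates on convergence towards the Lavaurs map}\label{sec:estimates}

We prove Proposition A$''$. The division of the orbit into three parts, and the approximate Fatou coordinate with its logarithmic correction, come from \cite{ABDPR}; compare \cite{BSU}. We add a polynomial correction of high degree. It allows the first and last parts to be so short that their errors do not affect the term of order $1/n$. Exactly invariant curves are not needed.

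\subsection{Preliminaries}
All estimates are uniform for $(z,w)$ in a compact subset of $\bcal_f\times\bcal_g$. Put
$$
\alpha=1-a,\quad h=\frac{\pi}{2n},\quad M=2n+1,\quad N=\lfloor n^{1/12}\rfloor,\quad Z=\phi(z).
$$
Let $w_j=g^{n^2+j}(w)$, $\eps_j=\frac\pi2\sqrt{w_j}$ and $f_\eps=f+\eps^2$. In this section $z_0=z$ and $z_{j+1}=f_{\eps_j}(z_j)$. We want to estimate $z_M$.

Set $W=\phi_g(w)+2(1-b)\log n$. The expansion of $\phi_g$ gives $1/w_j=n^2+j+W+O(1/n)$ for $0\le j\le M$. Hence
\begin{gather}
\eps_j=h\Big(1-\frac{j+W}{2n^2}+\frac{3j^2}{8n^4}+O\Big(\frac{\log n}{n^3}\Big)\Big),\label{eq:eps}\\
\sum_{j=0}^{M-1}\eps_j=\pi+\frac hn\Big(\frac12-W\Big)+O(hn^{-7/4}).\label{eq:sumeps}
\end{gather}

Since $f(z)^l-z^l=lz^{l+1}+O(z^{l+2})$, there is a polynomial $R$ with $R(0)=0$ and
\begin{equation}\label{eq:R}
\frac1z-\frac1{f(z)}+\alpha\log\frac{f(z)}{z}+R(f(z))-R(z)=1+O(z^{25}).
\end{equation}
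Summing along forward and backward orbits, we get in the petals
\begin{equation}\label{eq:phiR}
\phi(z)=-\frac1z+\alpha\log(-z)+R(z)+O(z^{24}),\quad \phi^o(z)=-\frac1z+\alpha\log z+R(z)+O(z^{24}).
\end{equation}

We have $\eps_{j+1}=\tilde g(\eps_j)$, where $\tilde g(\eps)=\eps-\frac{2}{\pi^2}\eps^3+O(\eps^5)$ is an odd holomorphic germ. There is a polynomial $\zeta(\eps)=i\eps+O(\eps^2)$ with
\begin{equation}\label{eq:zeta}
f_\eps(\zeta(\eps))-\zeta(\tilde g(\eps))=O(\eps^5).
\end{equation}
Indeed, for $\zeta=i\eps$ the left-hand side is $O(\eps^3)$. Adding $c\eps^l$ to $\zeta$, with $l\ge2$, changes it by $2ic\eps^{l+1}+O(\eps^{l+2})$.

Separating even and odd parts in $\eps$, we write
\begin{gather*}
\zeta(\pm\eps)=x(\eps)\pm iy(\eps),\qquad x(\eps)=O(\eps^2),\quad y(\eps)=\eps+O(\eps^3),\\
\log\frac{f_\eps(z)-f_\eps(\zeta(\pm\eps))}{z-\zeta(\pm\eps)}=B(z,\eps^2)\pm i\eps A(z,\eps^2).
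\end{gather*}
The functions $A$ and $B$ are holomorphic near $(0,0)$, with $A(z,0)=\frac1z-\frac1{f(z)}$ and $B(z,0)=\log\frac{f(z)}z$. By \eqref{eq:R} there is a constant $G$ such that
\begin{equation}\label{eq:G}
A(z,\eps^2)+\alpha B(z,\eps^2)+R(f_\eps(z))-R(z)=1+G\eps^2+O\big(|z|^{25}+|z\eps^2|+|\eps|^4\big).
\end{equation}

\subsection{Incoming and outgoing parts}

\begin{lem}\label{lem:ends}
We have $z_N\sim-1/N$ and $\phi(z_N)=Z+N+O(n^{-7/4})$. If $z_{M-N}\sim1/N$ and $Z':=\phi^o(z_{M-N})+N$ is bounded, then $z_M=\psi(Z')+O(n^{-7/4})$.
\end{lem}

\begin{proof}
We have $z_{j+1}=f(z_j)+O(n^{-2})$. After a bounded number of steps, $z_j$ is deep in the attracting petal and $\phi(z_j)=Z+j+O(n^{-2})$. As long as $j\le N$ and $|\phi(z_j)-Z-j|\le1$, the number $jz_j$ is close to $-1$, and $\phi'=O(j^2)$ on the segment $[f(z_j),z_{j+1}]$. Thus
$$
\phi(z_{j+1})=\phi(z_j)+1+O(j^2/n^2).
$$
The errors add up to $O(N^3/n^2)=O(n^{-7/4})$, so the induction continues up to $j=N$.

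For the second assertion we argue in the same way with $\phi^o$, from time $M-N$ to time $M-j_0$, where $j_0$ is large and fixed. The error at time $M-j$ is again $O(j^2/n^2)$. The last $j_0$ steps add $O(n^{-2})$.
\end{proof}

\subsection{Middle part}
Let $d_j=\min(j,M-j)$.

\begin{lem}\label{lem:middle}
For $N\le j\le M-N$ we can write $\zeta(\pm\eps_j)-z_j=e^{\Lambda_j\pm i\theta_j}$, with complex numbers $\Lambda_j,\theta_j$, in such a way that
\begin{equation}\label{eq:apriori}
z_j=O\Big(\frac1{d_j}\Big),\qquad\theta_j=jh+O(h\log n),\qquad\Lambda_j=\log\frac{h}{\sin jh}+O\Big(\frac{\log n}{d_j}\Big),
\end{equation}
and, for $j<M-N$,
\begin{equation}\label{eq:incr}
\theta_{j+1}-\theta_j=\eps_jA(z_j,\eps_j^2)+O(h^4),\qquad \Lambda_{j+1}-\Lambda_j=B(z_j,\eps_j^2)+O(h^4).
\end{equation}
\end{lem}

\begin{proof}
Whenever $\Lambda_j$ and $\theta_j$ are defined, adding and subtracting the two defining equations gives
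\begin{equation}\label{eq:cot}
e^{\Lambda_j}=\frac{y(\eps_j)}{\sin\theta_j},\qquad z_j=x(\eps_j)-y(\eps_j)\cot\theta_j .
\end{equation}
For $j=N$ we use principal logarithms. By Lemma \ref{lem:ends},
$$
\theta_N=-\eps_N/z_N+O(h^3N^3)=Nh+O(h\log n).
$$

Suppose that $j<M-N$ and $|\theta_j-jh|\le h(\log n)^2$. Since $d_j\geq N$, the modulus of $\sin\theta_j$ is comparable to $hd_j$. By \eqref{eq:cot}, we have $z_j=O(1/d_j)$, and $|\zeta(\pm\eps_j)-z_j|$ is comparable to $1/d_j\ge1/n$. From \eqref{eq:zeta} we obtain
$$
\frac{\zeta(\pm\eps_{j+1})-z_{j+1}}{\zeta(\pm\eps_j)-z_j}=\exp\big(B(z_j,\eps_j^2)\pm i\eps_jA(z_j,\eps_j^2)\big)+O(h^4).
$$
Taking principal logarithms of these two ratios defines $\Lambda_{j+1}$ and $\theta_{j+1}$, and proves \eqref{eq:incr}. Since $A(0,0)=1$, it follows that $\theta_{j+1}-\theta_j=h+O(h/d_j)$. Now $\sum1/d_j=O(\log n)$, so the induction continues up to $M-N$ and gives $\theta_j=jh+O(h\log n)$.

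Finally, \eqref{eq:cot} gives the estimate for $\Lambda_j$ modulo $2\pi i\Z$. The multiple of $2\pi i$ is zero for $j=N$. It remains zero because the increments of $\Lambda_j$ are $o(1)$.
\end{proof}

Using $\prod_{j=1}^{2n-1}\sin jh=2n\cdot2^{1-2n}$, we deduce from \eqref{eq:apriori} that
\begin{equation}\label{eq:sumL}
\sum_{j=N+1}^{M-N}\Lambda_j=2n\log\frac\pi n+O(N\log n).
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition A$''$]
Let $\Theta_j=\theta_j+\eps_j(\alpha\Lambda_j+R(z_j))$. We have $\eps_{j+1}-\eps_j=-\frac2{\pi^2}h^3+O(h^4)$. Lemma \ref{lem:middle} and \eqref{eq:G} therefore give
$$
\Theta_{j+1}-\Theta_j=\eps_j+Gh^3-\frac{2\alpha}{\pi^2}h^3\Lambda_{j+1}+O\Big(\frac h{d_j^{25}}+\frac{h^3}{d_j}+h^4\log n\Big).
$$
We sum this over $j$, using \eqref{eq:sumL} and $2nh^2=\pi^2/(2n)$:
\begin{equation}\label{eq:sumT}
\Theta_{M-N}-\Theta_N=\sum_{j=N}^{M-N-1}\eps_j+\frac hn\Big(\frac{\pi^2G}{2}+\alpha\log\frac n\pi\Big)+O(hn^{-7/4}).
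\end{equation}

By \eqref{eq:apriori} and \eqref{eq:cot} we have $z_{M-N}\sim1/N$, so that $Z'$ is defined. Note that $\tan\theta_j=y/(x-z_j)$ and $e^{2\Lambda_j}=(x-z_j)^2+y^2$, with $x,y$ evaluated at $\eps_j$. The branches are determined by \eqref{eq:apriori}, and we find
\begin{align*}
\theta_N&=-\frac{\eps_N}{z_N}+O(h^3N^3),&\Lambda_N&=\log(-z_N)+O(h^2N^2),\\
\theta_{M-N}&=\pi-\frac{\eps_{M-N}}{z_{M-N}}+O(h^3N^3),&\Lambda_{M-N}&=\log z_{M-N}+O(h^2N^2).
\end{align*}
Together with \eqref{eq:phiR} and Lemma \ref{lem:ends}, this gives $\Theta_N=\eps_N(Z+N)$ and $\Theta_{M-N}=\pi+\eps_{M-N}(Z'-N)$, up to $O(hn^{-7/4})$. By \eqref{eq:eps}, up to errors of the same order,
$$
\Theta_N=hZ+\sum_{j=0}^{N-1}\eps_j,\qquad \Theta_{M-N}=\pi+\eps_{M-N}Z'-\sum_{j=M-N}^{M-1}\eps_j .
$$
We substitute this into \eqref{eq:sumT} and use \eqref{eq:sumeps}. With $C=\frac12+\frac{\pi^2G}2-\alpha\log\pi$, the result is
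$$
\frac{\eps_{M-N}}{h}Z'=Z+\frac{\alpha\log n-W+C}{n}+O(n^{-7/4}).
$$
Here $\eps_{M-N}/h=1-1/n+O(N/n^2)$ and $\alpha\log n-W=\gamma\log n-\phi_g(w)$. Hence
$$
Z'=Z+\frac{Z-\phi_g(w)+\gamma\log n+C}{n}+O(n^{-7/4}).
$$
In particular $Z'$ is bounded, and Lemma \ref{lem:ends} finishes the proof.
\end{proof}

For Theorem \ref{thm:tower} we need a less precise version that tolerates errors. Let $F(z)=z+z^2+O(z^3)$ be holomorphic on a disk $U$ centered at $0$. We extend its incoming Fatou coordinate and its outgoing parametrization along orbits that stay in $U$. Let $\lcal_F$ be the resulting Lavaurs map.

\begin{lem}\label{lem:noise}
Suppose that $F_m=F+\frac{\pi^2}{4m}k+O(m^{-7/4})$ on $U$, where $k$ ranges over a bounded family of holomorphic functions with $k(0)=1$. Then $F_{(n+1)^2-1}\circ\dots\circ F_{n^2}\to\lcal_F$, uniformly in $k$ and on compact subsets of the domain of $\lcal_F$. The intermediate points stay in a compact subset of $U$.
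\end{lem}

\begin{proof}
We repeat the above proof with $w_j=1/(n^2+j)$ and $f_\eps=F+\eps^2k$. Thus $g(w)=w/(1+w)$ and $W=0$. The construction of $\zeta$, $A$, $B$ and $G$ used only that $f_\eps(z)=F(z)+\eps^2(1+O(z))$, and it is uniform in $k$.

Each step now has an additional error $O(n^{-7/2})$. This does not affect Lemma \ref{lem:ends}. In \eqref{eq:incr} it replaces $O(h^4)$ by $O(n^{-5/2})$. The latter is $O(h/d_j)$, so \eqref{eq:apriori} remains valid. The error in \eqref{eq:sumT} becomes $O(hn^{-1/2})$, and we obtain $Z'=Z+O(n^{-1/2})$.
\end{proof}

\section{Lavaurs maps with prescribed cycles}\label{sec:examples}

\subsection{Construction of polynomials}

\begin{proof}[Proof of Proposition B$''$]
We first build a model in the coordinate $Z=I(z)=-1/z$. Let $Q=\{|\re Z|<\frac32,\ |\im Z|<p+1\}$ and
$$
X=(\widehat\C\setminus Q)\cup\bigcup_{k=0}^{p-1}\Big(\overline D(Z_k-1,\tfrac14)\cup\overline D(Z_k,\rho)\cup\overline D(Z_k+1,\tfrac14)\Big).
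$$
The disks are pairwise disjoint and lie in $Q$, and $X$ contains neither $0$ nor $-1$. So $I(X)$ is a compact subset of $\C$ with connected complement, and it contains a neighborhood of $0$.

For $t=(t_{k,l})$ in a small closed polydisk $\Pi\subset\C^{3p}$ centered at $0$, let
$$
E_{k,t}(Z)=E_k(Z)+\sum_{l=0}^2t_{k,l}(Z-Z_k)^l .
$$
Define $\Phi_t=E_{k,t}+1$ near $\overline D(Z_k,\rho)$, and $\Phi_t(Z)=Z+1$ near the rest of $X$. The map $\Phi_t$ does not vanish on $X$. Hence $I\circ\Phi_t\circ I$ is holomorphic near $I(X)\times\Pi$, and it equals $z/(1-z)$ near $z=0$.

We apply Runge's theorem to the Taylor coefficients in $t$ of
$$
\big(I\circ\Phi_t\circ I(z)-z-z^2-z^3\big)/z^4 .
$$
This gives polynomials $f_{j,t}(z)=z+z^2+z^3+O(z^4)$, depending polynomially on $t$, which converge to $I\circ\Phi_t\circ I$ uniformly on $I(X)\times\Pi$ as $j\to\infty$.

On a fixed neighborhood of $\infty$ we have $|I\circ f_{j,t}\circ I(Z)-Z-1|\le\eta_j|Z|^{-2}$, with $\eta_j\to0$. Summing along orbits shows that both Fatou coordinates of $f_{j,t}$ converge to $I$ on fixed petals, uniformly in $t$.

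Fix a large integer $L$. For $Z\in\overline D(Z_k,\rho/2)$, the $\Phi_t$-orbit of $Z-L$ is
$$
Z-L,\ \dots,\ Z-1,\ Z,\ E_{k,t}(Z)+1,\ \dots,\ E_{k,t}(Z)+L,
$$
and it lies in the interior of $X$. The lifted horn map of $f_{j,t}$ is given by
$$
\ecal_{j,t}(Z)=\phi_{j,t}\circ f_{j,t}^{2L}\circ\psi_{j,t}(Z-L)-L .
$$
It is therefore defined on $\overline D(Z_k,\rho/2)$ for large $j$, and converges there to $E_{k,t}$, uniformly in $t$.

Let $J_j(t)\in\C^{3p}$ consist of the Taylor coefficients of order at most $2$ of $\ecal_{j,t}-E_k$ at $Z_k$, for all $k$. The maps $J_j$ are continuous and converge uniformly to the identity on $\Pi$. For large $j$, the map $t\mapsto t-J_j(t)$ thus sends $\Pi$ into itself. By Brouwer's theorem, $J_j$ has a zero $t\in\Pi$. If $\Pi$ is small and $j$ is large, then $f=f_{j,t}$ has the required properties.
\end{proof}

\subsection{Rotating domains and arbitrary multipliers}

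\begin{proof}[Proof of Theorem \ref{thm:examples}(1) and (2)]
For (1), apply Proposition B$''$ with $p=2$ and
\begin{equation}\label{eq:reflection}
E_0(Z)=Z_0+Z_1-Z,
\end{equation}
together with $E_1(Z)=Z_0-\lambda\big((Z-Z_1)+c(Z-Z_1)^2\big)$, where $c\in\C$. The equations \eqref{eq:firstorder} become
$$
y_1=-y_0+sZ_1+\sigma,\qquad y_0=-\lambda y_1+sZ_0+\sigma,\qquad \log\frac{\lambda(s,\sigma)}\lambda=2s+2cy_1 .
$$
The two occurrences of $\sigma$ cancel, and $y_1=s(Z_1-Z_0)/(1-\lambda)$. Therefore
$$
\mu=0,\qquad \nu=1+\frac{ic}{1-\lambda}.
$$
Choose $c$ so that $\nu=i\omega$. The indices do not depend on $g$, so Theorem \ref{thm:rotate} applies for every $g$.

For (2), take $p=1$, $E_0(Z)=Z_0+\lambda(Z-Z_0)+(Z-Z_0)^2$, and any $g$ with $b=1$. Then $\gamma=0$ and $\ecal''(Z_0)\neq0$, so Corollary \ref{cor:fixed} applies.
\end{proof}

\subsection{The minimal degree}\label{sub:cubic}

\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
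As in \cite[Proposition B]{ABDPR}, we perturb $z+z^2+z^3$ within the family $z+z^2+az^3$. For $a$ near $1$ and $\im Z$ large, the lifted horn map is
$$
\ecal_a(Z)=Z+\Gamma(a,e^{2\pi iZ}),
$$
where $\Gamma$ is holomorphic near $(1,0)$. Our normalizations give $\Gamma(a,0)=i\pi(a-1)$. By Lemma \ref{lem:notid}, we have $\Gamma(1,\xi)=c\xi^k+O(\xi^{k+1})$ for some $c\neq0$ and $k\geq1$.

The implicit function theorem solves $\Gamma(a,\xi)=0$ by $a=a(\xi)=1+O(\xi^k)$. For small $\xi\ne0$, any $Z_0$ with $e^{2\pi iZ_0}=\xi$ is then a fixed point of $\ecal_{a(\xi)}$, and
$$
\ecal_{a(\xi)}'(Z_0)=1+2\pi ikc\,\xi^k+O(\xi^{k+1}),\qquad \ecal_{a(\xi)}''(Z_0)=(2\pi ik)^2c\,\xi^k+O(\xi^{k+1})\neq0 .
$$
By the open mapping theorem, every $\lambda\neq1$ near $1$ is the multiplier of such a fixed point. For $g(w)=w-w^2+\frac{a+1}2w^3$ we have $\gamma=0$. Corollary \ref{cor:fixed} then applies whenever $|\lambda|\le1$.

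Now let $f(z)=z+z^2$. The set $S$ of Theorem \ref{thm:cover} is real. Moreover $\psi(\R)\subset(0,\infty)$ lies in the basin of infinity, so the domain of $\ecal$ omits a neighborhood of $\R$. A periodic point $Z_0$ of period $p$ thus lies in the upper or the lower half-plane, and $\ecal^p$ is a covering over that half-plane. The inverse branch fixing $Z_0$ maps the half-plane into a proper subset of itself. By the Schwarz lemma, $Z_0$ is repelling.
\end{proof}

\subsection{A second implosion}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Take $p=2$, $Z_0=i$ and $Z_1=2i$, and use the coordinate $x=\frac{i\pi^2}{2}(Z-Z_0)$ near $Z_0$. Let $E_0$ be the involution \eqref{eq:reflection}. Choose the polynomial $E_1$ so that $E_1\circ E_0$ is $q(x)=x+x^2+a'x^3$ in this coordinate, where $|a'-1|\le1$. The radius $\rho$ in Proposition B$''$ can be chosen independently of $a'$.

Hence there is a disk $U$ around $x=0$, independent of $a'$, with the following properties. For any polynomial $f$ given by Proposition B$''$ with $\eta$ small, the map $\psi\circ\ecal^{-1}$ is an inverse branch of $\phi$ on a neighborhood of $\overline U$. Here $\ecal^{-1}$ is the branch sending $Z_0$ to $Z_1$. In the resulting chart of $\bcal_f$, the map $\lcal^2$ becomes $F(x)=x+x^2+O(x^3)$, and $F\to q$ on $U$ as $\eta\to0$.

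By \S\ref{sub:cubic}, we can choose $a'$ so that the horn map of $q$ has an attracting fixed point with arbitrarily large imaginary part. The corresponding bi-infinite orbit of $q$ then lies in $U$. So the Lavaurs map of $q|_U$ has an attracting fixed point. Fatou coordinates depend continuously on the map, hence for small $\eta$ the map $\lcal_F$ also has an attracting fixed point $x_*$. We fix such an $f$, and any $g$ with $b=1$. Then $\gamma=0$.

In the coordinate $Z$, the map $\lcal_{s,\sigma}$ is $\ecal((1+s)Z+\sigma)$. Since $\ecal'(Z_0)=\ecal'(Z_1)=-1$, formula \eqref{eq:uv} gives
$$
u(Z_0)=\frac{Z_0-Z_1}{2}=-\frac i2,\qquad v(Z_0)=0 .
$$
In the coordinate $x$, the maps $F_m$ of \S\ref{sub:wandering} therefore satisfy
$$
F_m(x,w)=F(x)+\frac{\pi^2}{4m}k_w(x)+O(m^{-7/4}),\qquad k_w(0)=1 .
$$
The functions $k_w$ are uniformly bounded for $w$ in a disk $D\Subset\bcal_g$.

By Lemma \ref{lem:noise}, the compositions from $m=n^2$ to $m=(n+1)^2$ converge to $\lcal_F$ near $x_*$, uniformly for $w\in D$. The map $\lcal_F$ is a strict contraction of a small disk centered at $x_*$. Orbits that start in this disk at a large time $m=n_0^2$ thus stay in a compact subset of $U$, and satisfy $x_{n^2}\to x_*$.

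Let $z_*\in\bcal_f$ be the point corresponding to $x_*$. Since $T_m=4m^2$, we obtain an open set on which $P^{4n^4}\to(z_*,0)$. On this set $\pi_zP^{n^2}$ eventually stays in a compact subset of $\bcal_f$; for odd $n$ this follows from Proposition A$''$. The convergence extends to any Fatou component that meets this set, and such a component is wandering by Lemma \ref{lem:wander}. Finally, $x_*$ lies in the parabolic basin of $F$. The $\lcal$-orbit of $z_*$ is therefore infinite and converges to the parabolic cycle of period $2$.
\end{proof}

\end{document}
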